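# Normalized solutions of every mass and arbitrarily large energy for Sobolev critical Schrödinger equations with mixed nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem
$$-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\ \text{ in }\mathbb R^N,\qquad u\in H^1(\mathbb R^N),\qquad \int_{\mathbb R^N}u^2=a^2,$$
where $N\ge3$, $a,\mu>0$ and $2<q<2^*$. We obtain:

1. Infinitely many real, nonradial solutions with energies tending to $+\infty$, for all $N,q,a,\mu$.
2. A sharp obstruction to radial symmetry: the radial solutions have bounded energy if and only if $q\le2^*-1$.
3. Nondegeneracy, with a polynomial spectral gap, of all sufficiently concentrated positive solutions.

**Keywords:** Normalized solution; Critical exponent; Infinitely many solutions; Symmetry breaking; Nondegeneracy.

## 1. Introduction

This paper is about the pairs $(u,\lambda)$, with $u$ real valued and $\lambda\in\mathbb R$, that solve
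$$-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\ \text{ in }\mathbb R^N,\qquad u\in H^1(\mathbb R^N),\qquad\|u\|_2^2=a^2.\tag{1.1}$$
Here $N\ge3$, $a,\mu>0$ and $2<q<2^*=\frac{2N}{N-2}$. Each solution gives a standing wave $e^{-i\lambda t}u$ of mass $a^2$ for the Schrödinger equation with two focusing powers. The solutions are the critical points of
$$\mathcal E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac\mu q\|u\|_q^q-\tfrac1{2^*}\|u\|_{2^*}^{2^*}$$
on the sphere $\|u\|_2=a$. Set
$$m=\tfrac{N-2}2,\qquad\sigma=N-mq\in(0,2).$$
The scaling $u\mapsto t^mu(tx)$ preserves the energy and changes $(\lambda,\mu,a)$ into $(t^2\lambda,t^\sigma\mu,a/t)$. Thus only $\mu a^\sigma$ matters.

Soave [15] introduced (1.1) as the normalized counterpart of the Brezis–Nirenberg problem. The following is known about its positive solutions.

1. For $q<2+\frac4N$ and small $\mu a^\sigma$, there are a local minimizer [15] and a mountain-pass solution. The latter is due to Jeanjean and Le [9] for $N\ge4$ and to Wei and Wu [19] for $N=3$. For large $\mu a^\sigma$ there is no positive solution [20].
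2. For $q=2+\frac4N$, the minimum of $\mathcal E$ on the Pohozaev manifold is attained exactly below a critical mass [15, 19].
3. For $q>2+\frac4N$, this minimum is attained for every mass [15, 19].

Less is known at higher energies. For mass supercritical and Sobolev *subcritical* nonlinearities, Bartsch and de Valeriola [6] found radial solutions of every mass with unbounded energy. Jeanjean and Lu [10] found nonradial ones when $N=4$ or $N\ge6$. For (1.1), the Palais–Smale condition fails once the level is high enough to contain a bubble. Alves, Ji and Miyagaki [3] obtained a prescribed finite number of solutions under restrictions on $\mu$ and $a$. A similar contrast appears in a ball, where radial solutions reach every mass for subcritical powers [16] but not for the critical one [18]. This leaves two basic questions.

**(A) Does (1.1) have a solution for every mass? Does it have infinitely many, with unbounded energy?**

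**(B) Can such solutions be found among radial functions?**

Our main result answers (A) completely. Let $S$ denote the best Sobolev constant.

**Theorem 1.1.** *Let $N\ge3$, $2<q<2^*$ and $a,\mu>0$. Then (1.1) has a sequence of solutions $(u_j,\lambda_j)$ with $\lambda_j<0$ and $\mathcal E(u_j)\to+\infty$. Each $u_j$ changes sign and is not radial about any point.*

**Remark 1.1.**

(a) The function $u_j$ consists of $K_j\to\infty$ distant, signed copies of a concentrated positive solution of mass about $a^2/K_j$. Its energy is $K_j(\frac1NS^{N/2}+o(1))$.

(b) The idea of balancing attracting and repelling bumps along two polygons joined by spokes is due to Musso, Pacard and Wei [14]. They work at a fixed frequency, with one fixed nondegenerate bump. Under a mass constraint the bump must depend on $K_j$, and it degenerates as $K_j\to\infty$. We show that this degeneration is only polynomial in $K_j$. We then choose a configuration whose errors are smaller than every power of $1/K_j$.

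(c) The exponent $2^*$ is the end of the range. Replace it by $p>2^*$ and let $q\ge2+\frac4N$. For a bounded solution with $\lambda\le0$, the Pohozaev identity gives $\|u\|_p^p\lesssim\|u\|_q^q$. The Hölder and Gagliardo–Nirenberg inequalities then give $\|\nabla u\|_2^2\lesssim\|u\|_q^q\lesssim a^{4/N}\|\nabla u\|_2^2$, which excludes small masses.

(d) In [15], a ground state is a solution of least energy among all solutions of the given mass. By Theorem 1.1 this set is never empty. We do not decide whether the least energy is attained when no positive solution exists.

The answer to (B) depends on a further critical exponent.

**Theorem 1.2.** *Let $N\ge3$, $2<q<2^*$ and $a,\mu>0$.*

1. *The energies of the radial solutions of (1.1) are bounded from above if and only if $q\le2^*-1$.*
2. *If $2+\frac4N\le q\le2^*-1$, a radial solution changes sign at most $C_{N,q}\,\mu^{2/\sigma}a^2$ times.*

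**Remark 1.2.** For the cubic–quintic equation in $\mathbb R^3$ with small mass, no radial solution changes sign, while infinitely many nonradial ones do. For unconstrained problems, the role of the exponent $2^*-1$ for radial nodal solutions goes back to [4, 7, 12]. Sun, Wei and Yang [17] overcame a radial obstruction for the Brezis–Nirenberg problem in the three-dimensional ball, by a different construction.

The main analytic input for Theorem 1.1 is the following.

**Theorem 1.3.** *Let $N\ge3$, $2<q<2^*$ and $f(s)=|s|^{q-2}s+|s|^{2^*-2}s$. There are $\alpha_0,C>0$ with the following property. Let $u\in H^1(\mathbb R^N)$ be a positive radial solution of $-\Delta u+\omega u=f(u)$ with $u(0)\ge\alpha_0$. Then the eigenspace of $(-\Delta+\omega)^{-1}f'(u)$ for the eigenvalue $1$ is spanned by $\partial_1u,\dots,\partial_Nu$. The rest of the spectrum is at distance at least $u(0)^{-C}$ from $1$.*

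**Remark 1.3.** Ground states at high frequency were studied in [1, 2, 8]. For $N=3$ and $q\le4$, concentration occurs at bounded frequency, outside the scope of those works. The case $(N,q)=(3,4)$ is degenerate at leading order and is decided by a logarithmic correction.

**Notations.** By scaling, we take $\mu=1$ unless stated otherwise. The constants $C,c>0$ depend only on $N$ and $q$, and in Section 4 also on $a$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. We put
$$U(r)=\Big(1+\frac{r^2}{N(N-2)}\Big)^{-m}.$$
We denote by $G$ the fundamental solution of $1-\Delta$. Thus $G\sim r^{2-N}$ for $r\le1$ and $G\sim r^{-(N-1)/2}e^{-r}$ for $r\ge1$.

## 2. Continua of radial bound states

We use shooting, in the spirit of [13], to produce continua along which the mass can be followed, as in [11]. Let $f(s)=\mu|s|^{q-2}s+|s|^{2^*-2}s$ and $F(s)=\int_0^sf$. For $\alpha>0$ and $\omega\ge0$, consider
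$$u''+\tfrac{N-1}ru'-\omega u+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0.\tag{2.1}$$
The function $\mathcal H=\frac12u'^2-\frac\omega2u^2+F(u)$ is nonincreasing, and
$$P:=2r^N\mathcal H+(N-2)r^{N-1}uu'\quad\text{satisfies}\quad P'=2r^{N-1}\big(\tfrac{\sigma\mu}q|u|^q-\omega u^2\big).\tag{2.2}$$

We call $u$ a *bound state* if $\omega>0$ and $u(\infty)=0$. A bound state decays exponentially and has finitely many zeros. It satisfies $\mathcal H\ge0$ and $|u|\le\alpha$. Since $P(\infty)=0$,
$$\omega\|u\|_2^2=\tfrac{\sigma\mu}q\|u\|_q^q,\qquad\text{and hence}\qquad\omega\le\mu\alpha^{q-2}.\tag{2.3}$$
By elliptic regularity and the Pohozaev identity, every nontrivial radial $H^1$ solution is, up to sign, a bound state with $\omega=-\lambda$.

As long as $\mathcal H\ge0$, every critical point of $u$ satisfies $f(u)/u>\omega$ and is a strict local maximum of $|u|$. Therefore a solution with $\omega>0$, finitely many zeros and $\mathcal H\ge0$ is eventually monotone, and so is a bound state. Once $\mathcal H<0$, there are no further zeros.

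**Lemma 2.1.** *Let $\mu,\delta>0$ and $f(\delta)\le\omega\delta/2$. If $|u|<\delta$ on $[T,t)$, $|u(t)|=\delta$ and $\mathcal H(t)\ge0$, then*
$$P(T)\ge(N-2)\sqrt{\omega/2}\;\delta^2t^{N-1}.$$

*Proof.* We have $P'\le0$ on $[T,t]$. At $t$ we have $uu'\ge0$ and $u'^2\ge\omega\delta^2-2F(\delta)\ge\omega\delta^2/2$. ∎

Let $\mathcal B_j$ be the set of $(\alpha,\omega)$ for which $u$ is a bound state with exactly $j$ zeros.

**Lemma 2.2.** *Every point close enough to a given point of $\mathcal B_j$ either lies in $\mathcal B_j$, or gives a solution with at most $j+1$ zeros for which $\mathcal H$ becomes negative. The map $(\alpha,\omega)\mapsto u$ is continuous from $\mathcal B_j$ to $H^1$.*

*Proof.* Let $(\alpha_n,\omega_n)\to(\alpha,\omega)\in\mathcal B_j$. Fix $\delta$ with $f(\delta)<\omega\delta/2$. Fix $T$ beyond the last zero of $u$ such that $|u|<\delta$ on $[T,\infty)$. For large $n$, $u_n$ has exactly $j$ zeros in $[0,T]$.

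Let $t_n\in(T,\infty]$ be the first point after $T$ at which $|u_n|=\delta$. Then $t_n\to\infty$. On $(T,t_n)$ we have $\Delta u_n=c_nu_n$ with $c_n\ge\omega_n/2$, so $u_n$ has at most one zero there.

If $t_n<\infty$, Lemma 2.1 gives $\mathcal H(t_n)<0$ for large $n$. If $t_n=\infty$, the maximum principle gives $0<|u_n|\le\delta e^{-\sqrt{\omega_n/2}(r-T)}$ for $r\ge T$. This uniform decay also proves the continuity. ∎

**Proposition 2.1.** *For $j\ge0$ and $0<\alpha_1<\alpha_2$, the set $\mathcal B_j\cap\{\alpha_1\le\alpha\le\alpha_2\}$ contains a compact connected set that meets both $\{\alpha=\alpha_1\}$ and $\{\alpha=\alpha_2\}$.*

*Proof.* We first show that $u$ has infinitely many zeros when $\omega=0$. Suppose, say, that $u>0$ for large $r$. Then $r^{N-1}u'$ and $ru'+(N-2)u$ are eventually decreasing. The equation and the positivity of $u$ force $u'<0\le ru'+(N-2)u$ for large $r$. Hence
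$$r^2f(u)\lesssim-ru'\le(N-2)u,$$
so $u\lesssim r^{-2/(q-2)}$. Since $q<2^*$, it follows that $P\le2r^NF(u)\to0$. This is impossible, because $P$ increases from $P(0)=0$.

Now consider the rectangle $[\alpha_1,\alpha_2]\times[0,f(\alpha_2)/\alpha_2]$. The points with more than $j$ zeros form a relatively open set containing the bottom side. The points outside $\mathcal B_j$ with at most $j$ zeros contain the top side, where $\mathcal H(0)<0$. They also form a relatively open set. Indeed, at such a point either $\mathcal H$ becomes negative, or Lemma 2.2 applies with some $i<j$.

Thus the part of $\mathcal B_j$ in the rectangle is compact and separates the top from the bottom. By a standard fact of plane topology, such a set contains a continuum joining the other two sides. ∎

For a bound state we put
$$\varepsilon=\alpha^{-1/m},\qquad\kappa=\varepsilon\sqrt\omega,\qquad\nu=\varepsilon^\sigma,\qquad v(r)=\alpha^{-1}u(\varepsilon r).$$
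Then $v(0)=1$ and
$$-\Delta v+\kappa^2v=f_\nu(v):=\nu|v|^{q-2}v+|v|^{2^*-2}v.$$
By (2.3), $\kappa^2\le\nu$. In particular, $v\to U$ in $C^1_{loc}$ as $\alpha\to\infty$. The next estimate follows Atkinson and Peletier [5]; see also [19, Lemma 4.1].

**Lemma 2.3.** *Up to the first zero $R\in(0,\infty]$ of $v$, we have $-v'\ge\frac rNv^{N/(N-2)}$ and $v\le U$.*

*Proof.* Let $H=r^Nv'^2+(N-2)r^{N-1}vv'+\frac{N-2}Nr^Nv\,(f_\nu(v)-\kappa^2v)$. Then
$$H'=\tfrac2Nr^Nvv'(2\kappa^2-\sigma\nu v^{q-2}).$$
Since $v$ decreases on $(0,R)$, $H'$ can only change sign from positive to negative. As $H(0)=0\le H(R)$, we get $H\ge0$.

The function $\Psi=-v'/(rv^{N/(N-2)})$ satisfies $\Psi'=\frac N{N-2}r^{-N-1}v^{-\frac{2N-2}{N-2}}H$. Hence $\Psi\ge\Psi(0)=(1+\nu-\kappa^2)/N\ge1/N$. Integrating gives $v\le U$. ∎

## 3. Asymptotic behavior and nondegeneracy of concentrating solutions

In this section $(\alpha,\omega)\in\mathcal B_0$ and $\alpha$ is large. Put $\tau=(N-2)(q-2)$, $b=\nu\kappa^{\tau-2}$ and $Q(r)=\kappa^{2-N}v(r/\kappa)$. Then
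$$-\Delta Q+Q=g(Q),\qquad g(s):=b|s|^{q-2}s+\kappa^2|s|^{2^*-2}s,\qquad u(x)=\alpha\kappa^{N-2}Q(\sqrt\omega\,x).\tag{3.1}$$
For mountain-pass solutions, rates like those below appear in [19]. We need them for all positive solutions.

**Lemma 3.1.** *We have $b\lesssim1$ and $Q(r)\sim G(\kappa+r)$ for $r\ge0$. There is $A\sim1$ such that*
$$Q=AG\,(1+O(e^{-cr})),\qquad Q'=AG'\,(1+O(e^{-cr}))\qquad(r\ge1).\tag{3.2}$$
*Moreover,*
$$\nu\sim\begin{cases}\kappa^2,&N\ge5,\\ \kappa^2|\log\kappa|,&N=4,\\ \kappa,&N=3,\ q>3,\\ \kappa/|\log\kappa|,&N=3,\ q=3,\\ \kappa^{4-q},&N=3,\ q<3,\end{cases}\tag{3.3}$$
*and*
$$\varepsilon^2\lesssim\|u\|_2^2\lesssim\kappa^{\frac2\sigma-1},\qquad\mathcal E(u)\to\tfrac1NS^{N/2}\quad\text{as }\alpha\to\infty.\tag{3.4}$$

*Proof.* The maximum principle gives $v\gtrsim\kappa^{N-2}G(\kappa r)$ for $r\ge1$. Thus $-\Delta v\ge(c\nu\kappa^\tau-\kappa^2)v$ in the ball of radius $1/\kappa$. Comparison with the first Dirichlet eigenvalue of this ball gives $b\lesssim1$.

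By Lemma 2.3, $Q\lesssim(\kappa+r)^{2-N}$. Hence $g(Q)/Q\to0$ as $r\to\infty$, uniformly in $\alpha$. Comparison gives $Q\lesssim e^{-r/2}$, and so $g(Q)/Q\lesssim e^{-cr}$ for $r\ge1$. Variation of constants from infinity now gives (3.2). Evaluating at a large fixed radius shows that $A\sim1$, and $Q\sim G(\kappa+r)$ follows.

Consequently,
$$\|v\|_p^p\sim1+\int_1^{1/\kappa}r^{N-1-(N-2)p}\,dr.$$
Identity (2.3) reads $\kappa^2\|v\|_2^2=\frac\sigma q\nu\|v\|_q^q$, and this gives (3.3). In all cases $\nu\lesssim\kappa$, $\nu\|v\|_2^2\lesssim1$ and $\kappa^2\|v\|_2^2\to0$. The mass bounds follow from $\|u\|_2^2=\varepsilon^2\|v\|_2^2=\nu^{2/\sigma}\|v\|_2^2$.

Finally, $\|u\|_q^q\sim\omega\|u\|_2^2\to0$, and $\|u\|_{2^*}^{2^*}\to S^{N/2}$ by dominated convergence. Testing the equation with $u$ gives the limit of the energy. ∎

**Lemma 3.2.** *If $\alpha$ is large and $|\beta-1|\le\kappa^3$, then*
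$$-\Delta w+\kappa^2w=\beta f_\nu'(v)w$$
*has no nontrivial radial solution in $H^1$.*

*Proof.* Suppose that such solutions exist along a sequence with $\alpha\to\infty$. Put
$$h=w/v,\qquad\rho=r^{N-1}v^2,\qquad\Theta=\beta f_\nu'(v)-f_\nu(v)/v,\qquad\langle h\rangle_p=\frac{\int v^ph\,dx}{\int v^p\,dx}.$$
Both $v$ and $w$ are asymptotic to nonzero multiples of $G(\kappa r)$, so $h$ has a finite nonzero limit $h(\infty)$. Also $(\rho h')'=-\rho\Theta h$, and therefore
$$h'(r)=\frac1{\rho(r)}\int_r^\infty\rho\,\Theta\,h\,ds.\tag{3.5}$$
By Lemma 3.1, $\rho(s)\int_1^s\rho^{-1}\lesssim\min\{s,1/\kappa\}$. For $r\ge1$ this gives
$$|h(r)-h(\infty)|\lesssim\int_r^\infty\Theta\min\{s,\tfrac1\kappa\}\,|h|\,ds,\qquad\int_r^\infty\Theta\min\{s,\tfrac1\kappa\}\,ds\lesssim r^{-2}+\nu\int_1^{1/\kappa}s^{1-\tau}ds.\tag{3.6}$$
By (3.3), the last term is bounded. It tends to zero unless $N=3$ and $q<3$.

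The function $Z=rv'+mv$ satisfies $(-\Delta+\kappa^2-f_\nu'(v))Z=\sigma\nu v^{q-1}-2\kappa^2v$. An integration by parts gives $\int f_\nu'(v)v|Z|\lesssim\int vf_\nu(v)\lesssim1$. Test the equation for $Z$ with $w$, and divide by $\kappa^2\|v\|_2^2=\frac\sigma q\nu\|v\|_q^q$. We obtain
$$q\langle h\rangle_q-2\langle h\rangle_2=O(\kappa\|h\|_\infty).\tag{3.7}$$
Finally, continuous dependence gives, locally uniformly,
$$\frac h{h(0)}\to h_0:=\frac{rU'+mU}{mU}=\frac{N(N-2)-r^2}{N(N-2)+r^2}.$$

**Case 1: $q\ge\frac N{N-2}$ and $(N,q)\ne(3,4)$.** Normalize $h(0)=1$. By (3.6), $h\to h_0$ uniformly on $[0,\infty)$.

If $p>2^*/2$, dominated convergence and an integration by parts give $p\langle h\rangle_p\to p-2^*$. If $p\le2^*/2$, then $\|v\|_p\to\infty$, and so $p\langle h\rangle_p\to p\,h_0(\infty)=-p$. In both cases the limit equals $|p-2^*/2|-2^*/2$.

Hence (3.7) forces $|q-2^*/2|=|2-2^*/2|$. Since $q>2$, this means $q=2^*-2$, which happens only for $(N,q)=(3,4)$.

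**Case 2: $(N,q)=(3,4)$.** Again let $h(0)=1$, so that $e:=h-h_0\to0$ uniformly. Here $\nu\sim\kappa$. The function $y=r(v-U)$ has $y(0)=y'(0)=0$ and satisfies
$$|y''|\lesssim\kappa^2+\kappa(1+r)^{-2}+(1+r)^{-4}|y|.$$
Gronwall's inequality gives $|y'|\lesssim\kappa$ on $[0,1/\kappa]$. Since $0<v\le U$, it follows that $|v-U|\lesssim\kappa$ everywhere. Consequently $e=O_R(\kappa)$ on each fixed interval $[0,R]$.

Take $R$ large, so that $-2\le h\le-\frac12$ on $[R,\infty)$. Subtract from (3.5) the identity $h_0'=(rU)^{-2}\int_r^\infty4s^2U^6h_0\,ds$. For $R\le r\le1/\kappa$ we get
$$e'(r)=\frac{(3\beta-1)\nu}{\rho(r)}\int_r^\infty s^2v^4h\,ds+O\Big(\kappa r^{-2}+\int_r^\infty s^{-4}|e|\,ds\Big),\tag{3.8}$$
with constants independent of $R$. The first term lies between $-C\kappa/r$ and $-c\kappa/r$. For $r\ge1/\kappa$, (3.5) gives $|e'|\lesssim r^{-2}$.

Let $X=\sup_{r\ge R}r|e'(r)|$. Since $|e(s)|\le|e(R)|+X\log(s/R)$, we find
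$$X\lesssim\kappa+R^{-2}(|e(R)|+X).$$
Fixing $R$ large gives $X\lesssim\kappa$, and so $|e|\lesssim\kappa\log(2+r)$. The error term in (3.8) is therefore $O(\kappa r^{-2})$. Integration yields
$$e(r)\le C\kappa-c\kappa\log\min\{r,1/\kappa\}\qquad(r\ge1).$$
Now $h_0+1=6/(3+r^2)$ and $\|v\|_2^2\sim1/\kappa$, and a fixed fraction of $\|v\|_2^2$ lies in $\{r\ge1/\kappa\}$. Hence
$$\langle h+1\rangle_2\le C\kappa-c\kappa|\log\kappa|.$$
On the other hand,
$$\int v^4(h+1)\,dx=\int U^4(h_0+1)\,dx+O(\kappa)=\tfrac12\int U^4dx+O(\kappa).$$
Since $v\le U$, this gives $\langle h+1\rangle_4\ge\frac12-C\kappa$. Altogether $4\langle h\rangle_4-2\langle h\rangle_2\ge c\kappa|\log\kappa|-C\kappa$, contradicting (3.7).

**Case 3: $N=3$ and $q<3$.** Normalize $h(\infty)=1$. By (3.6) and Gronwall's inequality, $|h|\lesssim1$ on $[1,\infty)$. The same bound holds on $[0,1]$, because $h_0(1)\neq0$. By (3.3), $b\sim1$.

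Along a subsequence, $b$ tends to a positive number, still called $b$. The functions $rQ(r)$ and $rQ(r)h(r/\kappa)$ converge in $C^1_{loc}(0,\infty)$ to functions $V$ and $W$ with
$$V''=V-br^{2-q}V^{q-1},\qquad LW:=-W''+W-(q-1)br^{2-q}V^{q-2}W=0.$$
Here $V\sim e^{-r}$ and $|W|\lesssim V$. By the first inequality in (3.6), $W/V\to1$ at infinity. Since $q<3$, both functions belong to $C^1[0,\infty)$. Dominated convergence in (2.3) and (3.7) gives
$$\int_0^\infty\big(\tfrac\sigma qbr^{2-q}V^q-V^2\big)dr=0,\qquad\int_0^\infty(\sigma br^{2-q}V^{q-1}-2V)\,W\,dr=0.$$
The first integrand is the derivative of $\frac r2(V'^2-V^2)-\frac12VV'+\frac bqr^{3-q}V^q$. Hence $V'(0)=0$. The second integrand equals $W\,L(rV'-\frac12V)$, so an integration by parts gives $W'(0)=0$.

The function $\frac12(V'^2-V^2)+\frac bqr^{2-q}V^q$ decreases to zero. Therefore $V''<0$ at every critical point $r>0$ of $V$. Also $V''<0$ near the origin. It follows that $V'<0$ on $(0,\infty)$.

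Moreover, $LV'=(2-q)br^{1-q}V^{q-1}<0$. If $W$ had a last zero $r_0>0$, we would get
$$0>\int_{r_0}^\infty W\,LV'\,dr=-W'(r_0)V'(r_0)>0.$$
Thus $W>0$. The conditions $V'(0)=W'(0)=0$ give $\int_0^\infty W\,LV=0$, whereas $LV=(2-q)br^{2-q}V^{q-1}<0$. This contradiction ends the proof. ∎

**Proposition 3.1.** *Let $T=(1-\Delta)^{-1}g'(Q)$. If $\alpha$ is large and $\phi$ is $H^1$-orthogonal to $\partial_1Q,\dots,\partial_NQ$, then*
$$\|\phi\|_{H^1}\le\kappa^{-C}\|(I-T)\phi\|_{H^1}.$$

*Proof.* The operator $T$ is compact and self-adjoint on $H^1$, and it preserves each sector of spherical harmonics. Lemma 3.2 handles the radial sector.

Let $Y$ be a normalized spherical harmonic of degree $l\ge1$. By density, it suffices to consider $\phi=\psi(r)Q'(r)Y$ with $\psi\in C_c^\infty(0,\infty)$. Put $\varrho=r^{N-1}Q'^2$. The equation for $Q'$ gives
$$\mathcal Q(\phi):=\|\phi\|_{H^1}^2-\int g'(Q)\phi^2=\int_0^\infty\varrho\,\Big(\psi'^2+\frac{l(l+N-2)-(N-1)}{r^2}\psi^2\Big)dr.$$
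If $l\ge2$, the bound $r^2g'(Q)\le\kappa^{-C}$ gives $\int g'(Q)\phi^2\le\kappa^{-C}\mathcal Q(\phi)$. Hence $\|\phi\|_{H^1}^2\le\kappa^{-C}\mathcal Q(\phi)$.

Let $l=1$. Lemma 2.3 and the equation give $cr\le-Q'\le\kappa^{-C}r$ on bounded intervals. Together with (3.2), this yields $\varrho(r)\,|\int_1^r\varrho^{-1}|\le\kappa^{-C}$ for all $r>0$. By the Cauchy–Schwarz inequality, $\tilde\phi=\phi-\psi(1)Q'Y$ satisfies
$$\int g'(Q)\tilde\phi^2\le\kappa^{-C}\mathcal Q(\phi)\int_0^\infty g'(Q)\,dr\le\kappa^{-C}\mathcal Q(\phi).$$
Since $\mathcal Q(\tilde\phi)=\mathcal Q(\phi)$, we conclude that $\operatorname{dist}_{H^1}(\phi,\mathbb RQ'Y)^2\le\kappa^{-C}\mathcal Q(\phi)$. ∎

**Proposition 3.2.** *For every small $M>0$ there is a continuous path $t\in[0,1]\mapsto(\alpha(t),\omega(t))\in\mathcal B_0$ whose solutions $u_t$ satisfy*
$$\|u_0\|_2^2=M/2,\qquad\|u_1\|_2^2=2M,\qquad\kappa^{-1}\le M^{-C}.$$
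*Moreover, $\min_t\alpha(t)\to\infty$ as $M\to0$.*

*Proof.* Fix $\alpha_0$ such that the preceding results hold for $\alpha\ge\alpha_0$. By Proposition 2.1 and (3.4), there is a continuum in $\mathcal B_0\cap\{\alpha\ge\alpha_0\}$ on which the mass takes values above $2M$ and below $M/2$.

By Lemma 2.2, this continuum embeds in the set of solutions $(\omega,u)\in\mathbb R\times H^1_{rad}$. By Proposition 3.1 and the implicit function theorem, that set is a one-dimensional manifold near the image. Hence the continuum is path connected.

Choose a path in it along which the mass runs from $M/2$ to $2M$ and stays between these values. The remaining claims follow from (3.4). ∎

## 4. Existence of nonradial solutions of every mass

Since $1/(2\pi)$ is irrational, its continued fraction provides infinitely many pairs of positive integers $(k,n)$ with $0<\frac k{2\pi}-n<\frac1k$. We take such a pair with $k$ large, and put
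$$s=2\sin\tfrac\pi k,\qquad K=k(n+2)\sim k^2.$$
From $\frac1s=\frac k{2\pi}+\frac\pi{12k}+O(k^{-3})$ we get
$$1-ns\sim k^{-2}.\tag{4.1}$$

Let $\psi=-\log(-G')$, so that $\psi'(r)=1+O(1/r)$. For large $r$, (4.1) gives $\psi(\frac r{ns})-\psi(r)\sim rk^{-2}$. We can therefore choose $\ell$ such that this difference equals $\log\frac1s$ at $r=\ell$. With $\ell'=\ell/(ns)$, we have
$$G'(\ell')=sG'(\ell),\qquad\ell\sim k^2\log k,\qquad\ell'-\ell\sim\log k.\tag{4.2}$$

Let $\mathcal D$ be the cube of all $d=(d_0,\dots,d_n,z)$ with
$$|d-d^*|_\infty\le e^{-k/2},\qquad d^*=(\ell,\ell',\dots,\ell',0).$$
For $d\in\mathcal D$, put
$$r_i=\frac{d_0}s+d_1+\dots+d_i\quad(0\le i\le n),\qquad r_*=r_n\cos\frac\pi k+z.$$
In the plane $\mathbb C\times\{0\}\subset\mathbb R^N$ we place, for $0\le p<k$,

- *positive* points at $r_ie^{2\pi\mathrm ip/k}$, $0\le i\le n$;
- *negative* points at $r_*e^{(2p+1)\pi\mathrm i/k}$.

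Call these points $x_1,\dots,x_K$ and their signs $\iota_1,\dots,\iota_K$. The following pairs of points are called *bonds*:

- the $k$ sides of the inner polygon, of length $d_0$;
- consecutive positive points on a ray, at distances $d_1,\dots,d_n$;
- the $2k$ pairs formed by a negative point and an adjacent point of radius $r_n$, at distance $\sqrt{y^2+z^2}$, where $y=\frac12\big(d_0+s\sum_{i=1}^nd_i\big)$.

At $d^*$ we have $y=\ell$. The sum of $\iota_i\iota_jG(x_i-x_j)$ over all bonds equals $k\mathcal V(d)$, where
$$\mathcal V(d)=\sum_{i=0}^nG(d_i)-2G\big(\sqrt{y^2+z^2}\big).$$

**Lemma 4.1.** *For $d\in\mathcal D$, bonds have length at least $\ell-1$, and all other pairs are at distance at least $\ell+k$. Moreover, $\nabla\mathcal V(d^*)=0$, and $\mathbf H=\nabla^2\mathcal V(d^*)$ satisfies $\|\mathbf H^{-1}\|\le k^Ce^\ell$.*

*Proof.* The bound for bonds is clear. Positive points of radii $r_i,r_{i'}$ on different rays have squared distance at least $(r_i-r_{i'})^2+s^2r_ir_{i'}$. If $i\ne i'$, this is at least $(2-o(1))\ell^2$. If $i=i'\ge1$, the distance is at least $d_0+sd_1$, and $sd_1\sim k\log k$.

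The distance is at least $(2-o(1))\ell$ for nonconsecutive points on a ray, for nonadjacent vertices of the inner polygon, and for two negative points.

A negative point is at distance $(1+o(1))\ell$ from the two nearest rays, and its projections on them have radius $r_n-o(\ell)$. It is at distance at least $(3-o(1))\ell$ from the other rays. This proves the claims about distances.

At $d^*$ we have $\partial_{d_0}\mathcal V=\partial_z\mathcal V=0$, and $\partial_{d_i}\mathcal V=G'(\ell')-sG'(\ell)=0$ for $i\ge1$. The Hessian is block diagonal. Its $z$-entry is $-2G'(\ell)/\ell$, and its other block is
$$\operatorname{diag}\big(G''(\ell),G''(\ell'),\dots,G''(\ell')\big)-\tfrac12G''(\ell)\,\mathbf p\mathbf p^T,\qquad\mathbf p=(1,s,\dots,s)^T.$$
We invert this block by the Sherman–Morrison formula. Since $G''=-\psi'G'$, (4.1) and (4.2) show that the denominator in that formula is
$$\frac12\Big(1-ns\frac{\psi'(\ell)}{\psi'(\ell')}\Big)=\frac{1-ns}2+O(\ell^{-1})\sim k^{-2}.$$
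The numbers $|G'(\ell)|$, $G''(\ell)$ and $G''(\ell')$ lie between $k^{-C}e^{-\ell}$ and $e^{-\ell}$. The bound on $\mathbf H^{-1}$ follows. ∎

Apply Proposition 3.2 with $M=a^2/K$. Let $Q$, $g$ and $A$ be associated with $u_t$ as in (3.1) and (3.2). All estimates below are uniform in $(t,d)\in[0,1]\times\mathcal D$. We have $\kappa^{-1}\le k^C$, and so
$$Q\le k^Ce^{-|x|},\qquad|\nabla Q|\le k^CQ.$$
Let $\theta=\frac12\min\{q-2,1\}$. For $|\xi|\le k^C$ and $\zeta\in\mathbb R$,
$$|g'(\xi+\zeta)-g'(\xi)|\le k^C\big(|\zeta|^\theta+|\zeta|^{2^*-2}\big),\tag{4.3}$$
$$|\xi|\,|g(\xi+\zeta)-g(\xi)-g'(\xi)\zeta|\le k^C\big(|\xi|^\theta\zeta^2+|\zeta|^{2^*}\big).\tag{4.4}$$
For (4.4), use Taylor's formula when $|\zeta|\le|\xi|/2$, and estimate each term separately otherwise.

Put $Q_j=Q(\cdot-x_j)$, $W=\sum_j\iota_jQ_j$ and $\mathcal S(w)=w-(1-\Delta)^{-1}g(w)$. Let $e_1(x)\ge e_2(x)$ be the two largest of the numbers $e^{-|x-x_j|}$. Then $e_1e_2\le e^{1-\ell}$ and $e_2\le\min\{e_1,e^{(1-\ell)/2}\}$. For each fixed $p>0$, it follows that
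$$\int e_2^p\le k^Ce^{-p\ell/2},\qquad\int e_1e_2^{1+\theta}\le k^Ce^{-(1+\theta/2)\ell},\qquad\int e_1^{2\theta}e_2^2\le k^Ce^{-(1+\theta)\ell}.\tag{4.5}$$
Let $X$ be the $H^1$-orthogonal complement of all the functions $\partial_iQ_j$, and let $\Pi$ be the orthogonal projection onto $X$.

**Lemma 4.2.** *There is $\phi=\phi(t,d)\in X$, continuous in $(t,d)$, with*
$$\Pi\mathcal S(W+\phi)=0,\qquad\|\phi\|_{H^1}\le k^Ce^{-(1+\theta)\ell/2}.$$
*It is invariant under the group $D_k\times O(N-2)$, where $D_k$ is the dihedral group of the configuration.*

*Proof.* Call an operator on $H^1$ *negligible* if its norm is at most $k^Ce^{-c\ell}$. Let $T_j=(1-\Delta)^{-1}g'(Q_j)$ and $T_W=(1-\Delta)^{-1}g'(W)$. By (4.3), $|g'(W)-\sum_jg'(Q_j)|\le k^Ce_2^\theta$. Hence $T_W-\sum_jT_j$ is negligible. For $i\ne j$,
$$g'(Q_i(x))\,G(x-x')\,g'(Q_j(x'))\le k^Ce^{-\theta|x_i-x_j|}\,e^{\theta|x-x'|}G(x-x').$$
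By Young's inequality, $T_iT_j$ is negligible.

Let $\Pi_j$ be the orthogonal projection onto $\ker(I-T_j)$, and let $B_j=T_j-\Pi_j$. Since $\Pi_jT_j=T_j\Pi_j=\Pi_j$, the products $B_iB_j$, $\Pi_iT_j$ and $\Pi_i\Pi_j$ are negligible for $i\ne j$. Proposition 3.1 gives $\|(I-B_j)^{-1}\|\le k^C$. We also have the identity
$$\Big(I+\sum_j(I-B_j)^{-1}B_j\Big)\Big(I-\sum_iB_i\Big)=I-\sum_{i\ne j}(I-B_j)^{-1}B_jB_i.$$
Since $B_j=T_j$ on $X$, we deduce that $\|\phi\|_{H^1}\le k^C\|(I-T_W)\phi\|_{H^1}$ for $\phi\in X$.

The operators $\Pi_j(I-T_W)$ and $I-\Pi-\sum_j\Pi_j$ are also negligible. Hence the self-adjoint operator $\Pi(I-T_W)$ on $X$ is invertible, with inverse of norm at most $k^C$.

Next, $|g(W)-\sum_j\iota_jg(Q_j)|\le k^Ce_1^\theta e_2$. By (4.5),
$$\|\mathcal S(W)\|_{H^1}\le k^Ce^{-(1+\theta)\ell/2}.$$
By (4.3) and the Sobolev inequality, $\|\mathcal S'(W+\phi)-\mathcal S'(W)\|\le k^C\|\phi\|_{H^1}^\theta$ for $\|\phi\|_{H^1}\le1$. The contraction principle gives a unique solution $\phi$ in the ball of radius $e^{-\ell/2}$ of $X$. It satisfies the stated bound and depends continuously on $(t,d)$. Its invariance follows from uniqueness. ∎

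Put $w=W+\phi$ and $\mathbf F_j=\iota_jA^{-2}\langle\mathcal S(w),\nabla Q_j\rangle_{H^1}\in\mathbb R^N$.

**Lemma 4.3.** *We have*
$$\mathbf F_j=\sum_{i\ne j}\iota_i\iota_j\nabla G(x_j-x_i)+O\big(k^Ce^{-(1+c)\ell}\big).$$

*Proof.* Since $(1-\Delta)\nabla Q_j=g'(Q_j)\nabla Q_j$ and $Q$ is radial,
$$\langle\mathcal S(w),\nabla Q_j\rangle_{H^1}=-\int\mathcal R_j\nabla Q_j,\qquad\mathcal R_j=g(w)-g(\iota_jQ_j)-g'(Q_j)(w-\iota_jQ_j).$$
Let $\Omega_i$ be the set of points whose nearest center is $x_i$. In $\Omega_j$, (4.4) gives
$$|\mathcal R_j|\,|\nabla Q_j|\le k^C\big(e_1e_2^{1+\theta}+\phi^2+|\phi|^{2^*}\big).$$
In $\Omega_i$ with $i\ne j$, we have $Q_j\le k^Ce_2$, and (4.3) gives
$$|\mathcal R_j-\iota_ig(Q_i)|\,|\nabla Q_j|\le k^C\big(e_1e_2^{1+\theta}+e_2|\phi|+e_2|\phi|^{2^*-1}\big).$$
Outside $\Omega_i$ we have $g(Q_i)|\nabla Q_j|\le k^Ce_1e_2^{1+\theta}$. By (4.5) and Lemma 4.2,
$$\int\mathcal R_j\nabla Q_j=\sum_{i\ne j}\iota_i\int g(Q_i)\nabla Q_j+O\big(k^Ce^{-(1+\theta/2)\ell}\big).$$

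Now $g(Q_i)|\nabla Q_j|\le k^Ce^{-\ell}e^{-\theta|x-x_i|}$. Up to an error $O(k^Ce^{-(1+c)\ell})$, we may therefore restrict the $i$-th integral to the ball $B(x_i,\ell/2)$. By (3.2), we may then replace $\nabla Q_j$ by $A\nabla G(\cdot-x_j)$ with an error of the same size.

Let $\mathcal I\le e^{|x|}$ be the radial solution of $\Delta\mathcal I=\mathcal I$ with $\mathcal I(0)=1$. By the mean value property for $1-\Delta$, the resulting integral equals
$$A\nabla G(x_i-x_j)\int_{B(0,\ell/2)}g(Q)\,\mathcal I.$$
Green's formula and (3.2) give $\int_{\mathbb R^N}g(Q)\,\mathcal I=A$. The part of this integral outside the ball is $O(k^Ce^{-c\ell})$. Since $\nabla G$ is odd, the lemma follows. ∎

**Proposition 4.1.** *For all pairs $(k,n)$ as above with $k$ large, (1.1) has a sign-changing, nonradial solution $u$ with $\lambda<0$ and*
$$\mathcal E(u)=K\big(\tfrac1NS^{N/2}+o(1)\big).$$

*Proof.* Define $\mathbf F(t,d)=\frac1k\sum_j(\partial_dx_j)^T\mathbf F_j\in\mathbb R^{n+2}$.

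The stabilizer of $x_j$ in $D_k\times O(N-2)$ fixes only the line $\mathbb Rx_j$. Thus $\mathbf F_j$ is parallel to $x_j$, with the same radial component along each of the $n+2$ orbits. The map $d\mapsto(r_0,\dots,r_n,r_*)$ is a linear isomorphism. Hence $\mathbf F=0$ implies that all the $\mathbf F_j$ vanish, and then $\mathcal S(w)=0$.

By Lemmas 4.1 and 4.3, $\mathbf F=\nabla\mathcal V+O(k^Ce^{-\ell-k})$. The third derivatives of $\mathcal V$ are $O(k^Ce^{-\ell})$ on $\mathcal D$. Therefore
$$\mathbf H^{-1}\mathbf F(t,d)=d-d^*+O(k^Ce^{-k}).$$
Each component of this map has opposite signs on the corresponding pair of faces of $\mathcal D$.

Let $u_{t,d}(x)=\alpha\kappa^{N-2}w(\sqrt\omega\,x)$, where $\alpha,\kappa,\omega$ are the parameters of $u_t$. We have $\|w\|_2^2=K\|Q\|_2^2+o(1)$ and $\|Q\|_2\gtrsim1$. Hence
$$\|u_{t,d}\|_2^2=K\|u_t\|_2^2\,(1+o(1)).$$
This is less than $a^2$ at $t=0$ and greater than $a^2$ at $t=1$. The Poincaré–Miranda theorem gives a point $(t,d)$ with $\mathbf F=0$ and $\|u_{t,d}\|_2=a$. Then $u=u_{t,d}$ solves (1.1) with $\lambda=-\omega$.

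The overlaps of the $Q_j$ and the norm of $\phi$ are $O(k^Ce^{-c\ell})$. Hence $\mathcal E(u)=K\mathcal E(u_t)+o(1)$, and (3.4) gives the energy. Since $\|w-W\|_2\to0$, $w$ changes sign.

The barycenter of $w^2$ is the origin, so $w$ could only be radial about the origin. But the $L^2$ norm of $w$ is bounded below on the unit ball centered at $(r_0,0,\dots,0)$, and tends to zero on the unit ball centered at $(0,\dots,0,r_0)$. So $w$ is not radial. ∎

## 5. Existence and nonexistence of radial solutions of large energy

The Pohozaev identity gives, for every solution of (1.1),
$$\mathcal E(u)=\tfrac1N\|u\|_{2^*}^{2^*}+\tfrac{N(q-2)-4}{4q}\|u\|_q^q.$$
By Hölder's inequality, at fixed mass the last term is sublinear in $\|u\|_{2^*}^{2^*}$. Thus a family of solutions of fixed mass has energy bounded above if and only if it is bounded in $L^{2^*}$.

**Lemma 5.1.** *Let $q\le2^*-1$. If a bound state has a first zero $R<\infty$, then $|u|\le C$ on $[R,\infty)$.*

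*Proof.* We may assume that $\alpha$ is large. By Lemma 2.3,
$$u\le\alpha U(r/\varepsilon)\lesssim\alpha^{-1}r^{2-N}\quad\text{on }(0,R).$$
If $\omega\le2$ and $R\ge1$, this bound and the equation give $\mathcal H(1)\le C$, and we are done. So assume that $\omega\ge2$ or $R\le1$.

*Step 1: $R|u'(R)|\le C_0$ for some constant $C_0$.* Since $u^q\le u^2+u^{2^*-1}$, (2.2) gives
$$R^Nu'(R)^2+\omega\int_0^Ru^2r^{N-1}dr\le\int_0^R\big(2u^{2^*-1}+(2-\omega)u^2\big)r^{N-1}dr\lesssim\alpha^{-1}.\tag{5.1}$$
In the case $R\le1$, we also used $u^2\le u+u^{2^*-1}$.

Let $R_0=\min\{R,\omega^{-1/2}\}$ and $\Gamma(r)=\omega^mG(\sqrt\omega\,r)$. The ratio $R_0/\varepsilon$ is large, and the maximum principle gives
$$u\ge c\alpha^{-1}\big(\Gamma-\Gamma(R_0)\big)\quad\text{on }[\varepsilon,R_0].$$
If $R_0=R$, the first term in (5.1) is therefore at least $c\alpha^{-2}R_0^{2-N}$. Otherwise the second term is. Hence $R^{2-N}\le R_0^{2-N}\lesssim\alpha$. Using (5.1) again, we get $R^2u'(R)^2\lesssim\alpha^{-1}R^{2-N}\lesssim1$.

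*Step 2: $\omega\le C$.* Let $R'$ be the first critical point of $u$ after $R$. Put $B=2C_0$, and suppose that $\omega\ge f(B)/B$. Then $|u|$ reaches $B$ at some $t\in(R,R')$. On $[R,t]$, $P$ is nonincreasing and $r^{N-1}|u'|$ is nondecreasing. Thus
$$R^Nu'(R)^2=P(R)\ge P(t)\ge(N-2)BR^{N-1}|u'(R)|,$$
which contradicts Step 1.

*Step 3.* On $[R,R']$ we have
$$|u'(r)|\le|u'(R)|(R/r)^{N-1}+\omega\int_R^r|u|.$$
Let $R''=\min\{R',R+1\}$. By Steps 1 and 2 and Gronwall's inequality, $|u|\le C$ on $[R,R'']$ and $|u'(R'')|\le C$. So $\mathcal H\le C$ on $[R'',\infty)$, which bounds $|u|$ there. ∎

**Proposition 5.1.** *Let $q\le2^*-1$. Every bound state satisfies*
$$\|u\|_{2^*}^{2^*}\le S^{N/2}+C\|u\|_2^2.$$
*If also $q\ge2+\frac4N$, it has at most $C\|u\|_2^2$ zeros.*

*Proof.* The first claim follows from Lemmas 2.3 and 5.1. Let $q\ge2+\frac4N$, and let $\Omega$ be a nodal domain that does not contain the origin. Lemma 5.1 and the Gagliardo–Nirenberg inequality give
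$$\int_\Omega|\nabla u|^2\le\int_\Omega uf(u)\lesssim\int_\Omega|u|^{2+4/N}\lesssim\Big(\int_\Omega u^2\Big)^{2/N}\int_\Omega|\nabla u|^2.$$
Hence each such domain carries mass at least $c$. ∎

**Lemma 5.2.** *Let $u_n$ be bound states with parameters $(\alpha_n,\omega_n)$.*

1. *If $\omega_n\to\infty$, then $\|u_n\|_2\to0$.*
2. *If $q>2^*-1$, $\omega_n$ is bounded and $\alpha_n\to\infty$, then both $\|u_n\|_{2^*}$ and the number of zeros tend to infinity.*
3. *If $\alpha_n\ge1$, and $\alpha_n$ and $\|u_n\|_2$ are bounded, then the number of zeros is bounded.*

*Proof.* In this proof, constants may depend on the assumed bounds.

Every bound state satisfies $P\ge0$. This is clear where $uu'\ge0$. On a maximal interval where $uu'<0$, $P'$ can only change sign from positive to negative, and $P\ge0$ at both ends.

Put $t=\log r$ and $y=r^mu$. For a general $\mu$,
$$y''=(m^2+\omega e^{2t})y-\mu e^{\sigma t}|y|^{q-2}y-|y|^{2^*-2}y,$$
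$$P=y'^2-(m^2+\omega e^{2t})y^2+\tfrac{2\mu}qe^{\sigma t}|y|^q+\tfrac2{2^*}|y|^{2^*},\qquad\frac{dP}{dt}=\tfrac{2\sigma\mu}qe^{\sigma t}|y|^q-2\omega e^{2t}y^2.\tag{5.2}$$
Suppose that $\mu$ and $\omega$ are bounded, and let $Y=\sup_{t\le0}|y|$. Then $P\lesssim Y^q$ for $t\le0$, so $Y^{2^*}\lesssim Y^2+Y^q$. Therefore
$$|y|+|y'|\le C\qquad(t\le0).\tag{5.3}$$

(1) Rescale to $\omega=1$ and $\mu=\omega_n^{-\sigma/2}\to0$. This multiplies the mass by $\omega_n$. By (5.2), (5.3) and $P\ge0$, both $P|_{r=1}$ and $\int_{-\infty}^0e^{2t}y^2\,dt$ tend to zero. Hence the rescaled solution tends to zero at $r=1$.

By Lemma 2.1, it stays below any fixed small $\delta$ on $[1,\infty)$ for large $n$. It therefore decays exponentially there, uniformly in $n$. Together with (5.3), this bounds the rescaled mass. So $\|u_n\|_2^2\lesssim1/\omega_n$.

(2) Since $q>2^*-1$, we can fix $m'$ with $\sigma<m'<m$. From $P\ge0$ we obtain two facts. First, there is $\delta>0$ such that $|y'|\ge m'|y|$ whenever $t\le0$ and $|y|\le\delta$. Second, wherever $y\ne0$,
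$$(\log|y|)''\le-\tfrac2N|y|^{2^*-2}.$$
Hence $y$ has one critical point in each nodal interval, and $|y|>\delta$ at the critical points in $\{t\le0\}$. By (5.3), the intervals in $\{t\le0\}$ on which $|y|\ge\delta$ have bounded length. Also, each critical point in $\{t\le0\}$ contributes at least $c$ to $\|u\|_{2^*}^{2^*}$. It suffices to show that the number of these critical points tends to infinity.

Suppose that it is bounded along a subsequence. The first critical point is $\log\varepsilon_n+O(1)\to-\infty$. Passing to a further subsequence, we find critical points $t_n\to-\infty$ and a fixed $T\le0$ such that $y$ is monotone on $[t_n,T]$. The facts above give
$$|y(t)|\lesssim e^{-m'(t-t_n)}+e^{-m'(T-t)}\qquad(t_n\le t\le T).$$
By the equation, $y'$ obeys the same bound at $t_n/2$. Hence $P|_{t=t_n/2}\lesssim e^{m't_n}$.

On the other hand, $|y|\ge\delta/2$ on an interval of fixed length to the right of $t_n$. Integrating (5.2) from $t_n$ gives
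$$P|_{t=t_n/2}\ge ce^{\sigma t_n}-C|t_n|\big(e^{2t_n}+e^{(1+m')t_n}\big).$$
This is a contradiction, since $\sigma<\min\{2,m'\}$.

(3) By (2.3), $\omega_n$ is bounded. Also $\|\nabla u_n\|_2^2\le\int u_nf(u_n)\le C$. Along a subsequence, the parameters therefore converge to those of a nontrivial $H^1$ solution, which is a bound state. Now apply Lemma 2.2. ∎

**Proposition 5.2.** *If $q>2^*-1$, then for every $a>0$ there are bound states $u_j$ with $\|u_j\|_2=a$ and $\|u_j\|_{2^*}\to\infty$.*

*Proof.* Let $j$ be large. By Lemma 5.2(3), all points of $\mathcal B_j$ with $\alpha=1$ have mass greater than $a^2$. By (1) and (2), the mass on $\mathcal B_j$ tends to zero as $\alpha\to\infty$. Proposition 2.1 and Lemma 2.2 then give a bound state $u_j$ with $j$ zeros, $u_j(0)\ge1$ and mass $a^2$.

Suppose that $\|u_j\|_{2^*}$ is bounded along a subsequence. Then (1) bounds the frequencies, and (2) bounds $u_j(0)$. By (3), the number of zeros is bounded, which is false. ∎

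The three theorems now follow.

**Proof of Theorem 1.1.** Apply Proposition 4.1 along the sequence of pairs $(k,n)$, and undo the scaling that made $\mu=1$. ∎

**Proof of Theorem 1.2.** Scaling to $\mu=1$ changes the mass to $\mu^{2/\sigma}a^2$. Combine Propositions 5.1 and 5.2 with the first paragraph of this section. ∎

**Proof of Theorem 1.3.** By (3.1), the operator in the theorem is conjugate to $T$. By (3.3), $\kappa\gtrsim\nu=\alpha^{q-2^*}$. The conclusion follows from Proposition 3.1. ∎
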